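\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{ass}{Assumption}

\begin{document}

\title{\textbf{\Large Weak coupling on regular metric trees:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kova\v{r}\'{\i}k's theorem on the weakly coupled
eigenvalue of $-\Delta+\lambda V$ on a regular metric tree of global dimension
$1\le d<2$. It rests on the Cauchy--Schwarz inequality along the paths from the
root. The proof needs less decay of $V$ than the original one and also covers
$d=2$.
\end{abstract}

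\section{Introduction}

Let $\Gamma$ be a regular metric tree with root $o$, and let $V$ be a real
potential depending only on the distance to $o$. We consider
$$
A_\lambda=-\Delta+\lambda V,\qquad \lambda>0,\qquad\text{in } L^2(\Gamma),
$$
with Kirchhoff conditions at the vertices and the Neumann condition at the root.

On $\R$ and $\R^2$ a short-range potential with negative integral binds a
particle at every positive coupling \cite{Si}. Kova\v{r}\'{\i}k
\cite[Theorem~3]{K} found the counterpart of this fact for trees whose number of
branches at distance $t$ from the root grows like $t^{d-1}$, $1\le d<2$. Assuming
$\int_0^\infty(1+t)^{3-d}|V|\,dt<\infty$, he proved that if $\int_\Gamma V<0$,
then $A_\lambda$ has a negative eigenvalue for every $\lambda>0$. For small
$\lambda$ there is only one, $E(\lambda)$, and
\begin{equation}\label{intro}
C_1\Big|\lambda\int_\Gamma V\Big|^{\frac{2}{2-d}}\le |E(\lambda)|\le
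C_2\Big|\lambda\int_\Gamma V\Big|^{\frac{2}{2-d}} .
\end{equation}
If $\int_\Gamma V>0$, there is no discrete spectrum for small $\lambda$.

The proof in \cite{K} starts from the decomposition of $A_\lambda$ into a family
of half-line operators due to Naimark and Solomyak \cite{NS1,NS2} and Carlson
\cite{C}. These operators are compared with Bessel operators, whose Green
functions are computed in terms of Hankel functions. A Bargmann-type bound and a
low-energy expansion of the Birman--Schwinger operator then give the result.

Several later papers are related. The Lieb--Thirring inequalities of Ekholm,
Frank and Kova\v{r}\'{\i}k \cite{EFK1} imply the upper bound in \eqref{intro},
but with $V$ replaced by its negative part. Ekholm, Enblom and
Kova\v{r}\'{\i}k \cite{EEK} treat long-range potentials by trial functions, the
Birman--Schwinger principle and a Fourier--Bessel transform. Both papers use the
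decomposition. Closest to us in method is the variational approach of Frank,
Morozov and Vugalter \cite{FMV}, who point out that it can recover earlier
results on the lowest eigenvalue. Their half-line theorem gives exact asymptotics
for compactly supported perturbations of an operator of Bessel type near
infinity. Its proof uses Bessel functions and the convergence of the
eigenfunctions to a zero-energy solution. A variational method was also applied
to the $p$-Laplacian in \cite{EFK2}, where weak coupling is linked to an
interpolation inequality for the supremum norm. Inequality \eqref{trace} below
plays the same role.

Our proof works on the tree itself and has a single ingredient: the mean of
$|u-u(o)|^2$ over a sphere centered at the root is at most $\int_\Gamma|u'|^2$
times the resistance between the root and that sphere. In
section~\ref{aux} we prove this and use it to replace $V$ by a point interaction
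at $o$. The number of negative eigenvalues can then be read off
(section~\ref{number}). A second use of the same estimate and one trial function
give \eqref{intro} (section~\ref{weak}). No decomposition, Green function, special
function or information on eigenfunctions is needed. We use without proof only
textbook facts: the variational principle, Weyl's theorem, and the compactness
of the embedding $H^1\subset L^2$ on a bounded interval.

The argument requires only $\int_0^\infty(1+t)|V|\,dt<\infty$, the condition
familiar from the real line \cite{BGS,Kl}. It also applies to $d=2$, a case whose
proof is omitted in \cite{K}.

Throughout, $\|\cdot\|$ is the norm of $L^2(\Gamma)$. We write $f\asymp h$ if,
for large values of the argument, $f/h$ lies between two positive constants
depending only on $\Gamma$.

\section{Preliminaries}\label{prelim}

For $x\in\Gamma$ let $\langle o,x\rangle$ be the path from $o$ to $x$ and $|x|$
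its length. Edges are oriented away from the root, and $\sup_{x}|x|=\infty$.

\begin{Definition}
The tree $\Gamma$ is {\rm regular} if, for each $k$, all vertices of generation
$k$ lie at the same distance $t_k$ from $o$ and have the same number $b_k$ of
outgoing edges. Here $t_0=0$, $b_0=1$, and $b_k\ge2$ for $k\ge1$.
\end{Definition}

\noindent If there is a last generation $k$, its outgoing edges are half-lines
and we put $t_{k+1}=\infty$. Every ball $\{|x|<t\}$ consists of finitely many
bounded intervals. The branching function is
$$
g(t):=\#\{x\in\Gamma:|x|=t\}=b_0b_1\cdots b_k,\qquad t_k<t\le t_{k+1}.
$$
We identify a function $W$ on $\R_+$ with the function $W(|x|)$ on $\Gamma$, so
that $\int_\Gamma W=\int_0^\infty Wg\,dt$.

\begin{Definition}
A regular tree has {\rm global dimension} $d$ if $g(t)\asymp t^{d-1}$.
\end{Definition}

From now on $\Gamma$ is regular and has global dimension $d\in[1,2]$. Put
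$$
R(t):=\int_0^t\frac{d\tau}{g(\tau)},\qquad
B_s:=\{x\in\Gamma: R(|x|)<s\},\qquad m(s):=\int_{B_s}dx .
$$
In electrical terms, $R(t)$ is the resistance between $o$ and the sphere
$\{|x|=t\}$. We have $R(t)\asymp t^{2-d}$ if $d<2$, and $R(t)\asymp\log t$ if
$d=2$. In particular $R(t)\to\infty$, so each $B_s$ is bounded. Since
$m(R(t))=\int_0^tg\asymp t^d$,
\begin{equation}\label{volume}
m(s)\asymp s^{\frac{d}{2-d}}\quad\text{if } d<2,\qquad\qquad
\log m(s)\asymp s\quad\text{if } d=2 .
\end{equation}

\section{Schr\"odinger operators on $\Gamma$}

The following hypothesis is in force throughout.

\begin{ass}\label{A}
The function $V:\R_+\to\R$ is bounded and measurable, tends to zero at infinity,
and satisfies $\int_\Gamma(1+R)\,|V|<\infty$.
\end{ass}

\noindent For $d<2$ we have $(1+R(t))\,g(t)\asymp t$, so the last condition means
$\int_0^\infty(1+t)|V|\,dt<\infty$. As $3-d>1$, it is weaker than the condition
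in \cite{K}. For $d=2$ it means $\int_0^\infty(1+t)\log(2+t)|V|\,dt<\infty$. We
set
$$
I:=\int_\Gamma V .
$$

Let $H^1(\Gamma)$ be the space of continuous functions $u$ which are $H^1$ on
every edge and satisfy $\|u\|+\|u'\|<\infty$. For $\lambda\ge0$, the operator
$A_\lambda$ is the self-adjoint operator of the closed form
$$
Q_\lambda[u]:=\|u'\|^2+\lambda\int_\Gamma V|u|^2,\qquad u\in H^1(\Gamma).
$$
Its essential spectrum is known, see \cite{K,So}. We include the standard
argument for completeness.

\begin{Lemma}\label{ess}
$\sigma_{ess}(A_\lambda)=[0,\infty)$ for every $\lambda\ge0$.
\end{Lemma}

\begin{proof}
Since $\sum_k2^{-k}(t_{k+1}-t_k)\ge\int_0^\infty dt/g=\infty$, for every $n$ some
edge contains an interval of length $n$. Identify it with $(0,n)$ and place on it
the function $u_n(t)=n^{-1/2}\chi(t/n)e^{ipt}$, where $p\in\R$ and
$\chi\in C_0^\infty(0,1)$ is normalized in $L^2$. Then $\|u_n\|=1$ and
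$\|(A_0-p^2)u_n\|\to0$. As $A_0\ge0$, we get
$\sigma(A_0)=\sigma_{ess}(A_0)=[0,\infty)$.

Multiplication by $V\mathbf 1_{\{|x|<n\}}$ is compact from $H^1(\Gamma)$ to
$L^2(\Gamma)$, because only finitely many bounded intervals are involved. It
converges in norm to multiplication by $V$. Thus $V(A_0+1)^{-1}$ is compact. By
Weyl's theorem \cite[Section~XIII.4]{RS} a perturbation with this property leaves
the essential spectrum unchanged.
\end{proof}

\subsection{Auxiliary estimates}\label{aux}

\begin{Lemma}\label{key}
For every measurable $W:\R_+\to[0,\infty)$ and every $u\in H^1(\Gamma)$,
$$
\int_\Gamma W\,|u-u(o)|^2\le\|u'\|^2\int_\Gamma W R .
$$
\end{Lemma}

\begin{proof}
Let $|x|=t$. Since $u(x)-u(o)=\int_{\langle o,x\rangle}u'$, the Cauchy--Schwarz
inequality with weight $g$ gives
$$
|u(x)-u(o)|^2\le R(t)\int_{\langle o,x\rangle}|u'(y)|^2\,g(|y|)\,dy .
$$
Sum over the $g(t)$ points $x$ with $|x|=t$. By regularity, a point $y$ with
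$|y|<t$ lies on exactly $g(t)/g(|y|)$ of the paths $\langle o,x\rangle$. The
weight therefore cancels, and
$$
\sum_{|x|=t}|u(x)-u(o)|^2\le R(t)\,g(t)\,\|u'\|^2 .
$$
Multiply by $W(t)$ and integrate over $t$.
\end{proof}

\begin{Remark}
Lemma~\ref{key} is a crude Hardy inequality, and we do not claim it as new.
Necessary and sufficient conditions for such inequalities on trees are given in
\cite{EHP,NS2}. Its proof is the method of random paths from the theory of
electrical networks \cite[Chapter~2]{LP}. Estimates in terms of resistance and
volume are likewise standard for random walks, see e.g.\ \cite{KM}. Our point is
that this lemma suffices for the whole weak coupling problem.
\end{Remark}

We now compare $V$ with a point interaction of strength $I$ at the root.

\begin{Lemma}\label{compare}
Let $I\ne0$. There is $\lambda_0>0$ such that for $0<\lambda\le\lambda_0$ and all
$u\in H^1(\Gamma)$,
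\begin{equation}\label{delta}
\Big|\,Q_\lambda[u]-\|u'\|^2-\lambda I\,|u(o)|^2\Big|
\le\tfrac12\|u'\|^2+\tfrac12\lambda|I|\,|u(o)|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Put $v=u-u(o)$ and $\eps=|I|\big/\big(2\int_\Gamma|V|\big)$. At every point of
$\Gamma$,
$$
\big|\,|u|^2-|u(o)|^2\big|\le2|u(o)|\,|v|+|v|^2
\le\eps\,|u(o)|^2+(1+\eps^{-1})\,|v|^2 .
$$
Integrating against $|V|$ and applying Lemma~\ref{key} with $W=|V|$, we get
$$
\Big|\int_\Gamma V|u|^2-I\,|u(o)|^2\Big|\le\tfrac12|I|\,|u(o)|^2+M\|u'\|^2,
\qquad M:=(1+\eps^{-1})\int_\Gamma R\,|V| .
$$
This gives \eqref{delta} with $\lambda_0=1/(2M)$.
\end{proof}

\section{Number of bound states}\label{number}

\begin{Corollary}\label{count}
Let $I\neq0$ and $0<\lambda\le\lambda_0$. Then $A_\lambda$ has at most one
negative eigenvalue, counted with multiplicity. If $I>0$, then $A_\lambda\ge0$.
\end{Corollary}

\begin{proof}
By \eqref{delta}, $Q_\lambda[u]\ge0$ whenever $I>0$ or $u(o)=0$. The condition
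$u(o)=0$ defines a subspace of codimension one in $H^1(\Gamma)$, so $Q_\lambda$
cannot be negative definite on a two-dimensional space.
\end{proof}

\section{Weak coupling}\label{weak}

Put $E(\lambda):=\inf\sigma(A_\lambda)=\inf_{u\ne0}Q_\lambda[u]/\|u\|^2$. By
Lemma~\ref{ess}, $E(\lambda)$ is an eigenvalue whenever it is negative.

\begin{Proposition}\label{bounds}
Let $I<0$. Then $E(\lambda)<0$ for all $\lambda>0$. For $0<\lambda\le\lambda_0$
and $\mu:=\lambda|I|$,
\begin{equation}\label{twosided}
\frac{\mu}{4\,m(6/\mu)}\le|E(\lambda)|\le\frac{3\mu}{m\big(1/(6\mu)\big)} .
\end{equation}
\end{Proposition}

\begin{proof}
Let $0<\lambda\le\lambda_0$. Inequality \eqref{delta} now reads
\begin{equation}\label{sandwich}
\|u'\|^2-3\mu\,|u(o)|^2\le2\,Q_\lambda[u]\le3\|u'\|^2-\mu\,|u(o)|^2 .
\end{equation}

The function $u=\max\{1-R/s,\,0\}$ belongs to $H^1(\Gamma)$ and satisfies
$$
u(o)=1,\qquad\|u\|^2\le m(s),\qquad
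\|u'\|^2=\frac1{s^2}\int_{\{R(t)<s\}}\frac{dt}{g(t)}=\frac1s .
$$
For $s=6/\mu$ the right half of \eqref{sandwich} gives $Q_\lambda[u]\le-\mu/4$.
Hence $E(\lambda)<0$ and the first inequality in \eqref{twosided} holds.
Moreover, $Q_\lambda[u]<0$ forces $\int_\Gamma V|u|^2<0$, so for this fixed $u$
the form stays negative when the coupling is increased (as in \cite{Si,K}). Thus
$E(\lambda)<0$ for all $\lambda>0$.

Now let $u\in H^1(\Gamma)$ be arbitrary. Average the inequality
$|u(o)|^2\le2|u-u(o)|^2+2|u|^2$ over $B_s$, and apply Lemma~\ref{key} to the
indicator function of $B_s$. Since $R<s$ on $B_s$,
\begin{equation}\label{trace}
|u(o)|^2\le2s\,\|u'\|^2+\frac{2}{m(s)}\,\|u\|^2 .
\end{equation}
Insert this with $s=1/(6\mu)$ into the left half of \eqref{sandwich}. The terms
with $\|u'\|^2$ cancel, leaving $Q_\lambda[u]\ge-3\mu\,\|u\|^2/m(s)$. This is the
second inequality in \eqref{twosided}.
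\end{proof}

\subsection{The case $1\le d<2$}

We arrive at the main theorem of \cite{K}, under a weaker decay condition.

\begin{Theorem}\label{main}
Let $\Gamma$ be a regular tree of global dimension $1\le d<2$. Let
$V:\R_+\to\R$ be bounded and measurable, with $V(t)\to0$ as $t\to\infty$ and
$\int_0^\infty(1+t)|V(t)|\,dt<\infty$.
\begin{itemize}
\item[(a)] If $\int_\Gamma V<0$, then $A_\lambda$ has a negative eigenvalue for
every $\lambda>0$. For all sufficiently small $\lambda>0$ it has exactly one,
$E(\lambda)$, which is simple and satisfies
$$
C_1\Big|\lambda\int_\Gamma V\Big|^{\frac{2}{2-d}}\le |E(\lambda)|\le
C_2\Big|\lambda\int_\Gamma V\Big|^{\frac{2}{2-d}} ,
$$
where $C_1,C_2>0$ depend only on $\Gamma$.
\item[(b)] If $\int_\Gamma V>0$, then $A_\lambda$ has no discrete spectrum for
all sufficiently small $\lambda>0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (a). Existence follows from Proposition~\ref{bounds}, and uniqueness and
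simplicity from Corollary~\ref{count}. By \eqref{volume}, for small $\mu$ both
bounds in \eqref{twosided} are comparable to
$\mu^{1+\frac{d}{2-d}}=\mu^{\frac2{2-d}}$, with constants depending only on
$\Gamma$.

Part (b). Corollary~\ref{count} and Lemma~\ref{ess} give
$\sigma(A_\lambda)=\sigma_{ess}(A_\lambda)=[0,\infty)$ for
$0<\lambda\le\lambda_0$.
\end{proof}

\begin{Remark}
The weight $1+t$ cannot be replaced by $(1+t)^p$ with $p<1$, by the classical
argument of \cite[Theorem~XIII.6]{RS}. Take $V(t)=-(1+t)^{-\gamma}$ with
$\max\{d,1+p\}<\gamma<2$, and $0\ne\chi\in C_0^\infty(1,2)$. For fixed
$\lambda>0$ and large $r$, the function $u_r(x)=\chi(|x|/r)$ satisfies
$Q_\lambda[u_r]\le Cr^{d-2}-c\lambda r^{d-\gamma}<0$. The functions $u_{2^n}$
have disjoint supports, and the proof of Lemma~\ref{ess} still applies. Hence
$A_\lambda$ has infinitely many negative eigenvalues for every $\lambda>0$.
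\end{Remark}

\subsection{The case $d=2$}

Let $d=2$ and let $V$ satisfy Assumption~\ref{A}. Existence, uniqueness and
part~(b) of Theorem~\ref{main} hold with the same proof. Inserting the second
relation in \eqref{volume} into \eqref{twosided}, we obtain, for $I<0$ and small
$\lambda>0$,
$$
\exp\Big(-\frac{c_1}{\lambda|I|}\Big)\le|E(\lambda)|\le
\exp\Big(-\frac{c_2}{\lambda|I|}\Big),
$$
where $c_1,c_2>0$ depend only on $\Gamma$.

\end{document}
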